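\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Ll}{\mathbb L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bnu}{\boldsymbol\nu}
\def\P{{\mathbb P}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Hereditary Laws of Large Numbers\\ with Arbitrary Rates of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a sequence of real random variables contains a subsequence along which, and along whose every further subsequence,
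$$
\sum_{N\in\N} w_N\,\P\bigg(\bigg|\sum_{n=1}^N f_{k_n}-a_N\bigg|>\eps\, b_N\bigg)<\infty\,,\qquad\forall~\eps>0\,.
$$
The weights $w_N$, norming constants $b_N$ and random centerings $a_N$ are arbitrary. Two conditions are together necessary and sufficient: the limit exchangeable sequence has the same property, and the tails of the differences $f_m-f_n$ are uniformly small. Under them, a supremum over all choices of $N$ distinct terms can be placed \emph{inside} the series. We deduce an explicit hereditary \textsc{Baum-Katz} theorem in the entire range $0<r<2$, $p\ge r$, its critical moment exponent, and a hereditary form of \textsc{Heyde}'s asymptotics. The case $p=2$, $r=1$ contains and strengthens the hereditary \textsc{Hsu-Robbins-Erd\H{o}s} law of \textsc{Berkes, Karatzas \& Schachermayer}.
\end{abstract}

\section{Introduction}

For independent copies $f_1,f_2,\cdots$ of a real random variable $f$, the speed of convergence in the law of large numbers is governed by the moments of $f$. Given $0<r<2$ and $p\ge r$, the theorem of \textsc{Baum \& Katz} \cite{BK} says that
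\begin{equation}\label{bk}
\sum_{N\in\N}N^{(p/r)-2}\;\P\bigg(\bigg|\sum_{n=1}^N f_n\bigg|>\eps N^{1/r}\bigg)<\infty\,,\qquad\forall~\eps>0
\end{equation}
holds exactly when $\E|f|^p<\infty$ and, in case $r\ge1$, also $\E f=0$. The case $p=r=1$ is due to \textsc{Spitzer} \cite{Sp}. The case $p=2$, $r=1$ is the complete convergence theorem of \textsc{Hsu \& Robbins} \cite{HR} and \textsc{Erd\H{o}s} \cite{Erd}; there, \textsc{Heyde} \cite{H} showed that the series is asymptotic to $\E(f^2)/\eps^2$ as $\eps\downarrow0$.

A second line of work starts with \textsc{Koml\'os} \cite{K}, who found that independence can be traded for passage to a subsequence. Every $\Ll^1$-bounded sequence has a subsequence that obeys the strong law of large numbers \emph{hereditarily}, that is, together with all its own subsequences. \textsc{Chatterji} \cite{Ch} proposed as a heuristic principle that the other limit theorems for independent, equi-distributed (I.I.D.) variables behave likewise. \textsc{Aldous} \cite{A} and \textsc{Berkes \& P\'eter} \cite{BP} proved this for wide classes of almost-sure and distributional results.

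The two lines meet in the work of \textsc{Berkes, Karatzas \& Schachermayer} \cite[Theorem 2.2]{BKS}. They show that some subsequence converges completely in \textsc{Ces\`aro} mean to a limit $f_\infty\in\Ll^2$, hereditarily and under permutations, if and only if along some subsequence
\begin{equation}\label{egorov}
f_n\Ind_{A_n}\ \text{is bounded in }\Ll^2,\qquad f_n\Ind_{A_n^c}\to0\ \text{ in }\Ll^1
\end{equation}
for suitable sets with $\P(A_n)\to1$. Their sequel \cite{BKS2} characterizes the hereditary strong and weak laws, without rates. For $p<2$, \textsc{Stoica} \cite{St} states a hereditary form of \eqref{bk} under $\Ll^p$-boundedness (see the discussion in \cite[\S\,2.4]{BKS}, which also gives references for exchangeable sequences). We know of no necessary and sufficient condition for a pair $(p,r)$ other than $(2,1)$.

\subsection{Preview}

Our main result, Theorem \ref{main}, settles the question for all weights, normings and centerings at once. Its sufficiency part (i) is proved in section \ref{s:suff}, and its necessity part (ii) in section \ref{s:nec}. Both rest on a comparison with exchangeable sequences, Proposition \ref{comp}, which is proved in section \ref{s:comp}.

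Theorem \ref{HBK} makes the criterion explicit for every series of the form \eqref{bk}. Corollary \ref{crit} identifies the moment exponent that guarantees a good subsequence. For $p>2$ this exponent is $2(p-r)/(2-r)>p$, so \textsc{Chatterji}'s principle, read literally, fails there. Theorem \ref{heyde} gives exact asymptotics as $\eps\downarrow0$. These results are proved in section \ref{s:bk}, with the help of estimates for I.I.D.\ sums collected in an Appendix.

Already for $(p,r)=(2,1)$ we obtain more than \cite{BKS}. Under \eqref{egorov} there is an infinite set $J\subseteq\N$ with
\begin{equation}\label{unifHRE}
\sum_{N\in\N}\ \sup_{A\subset J,\ |A|=N}\P\bigg(\bigg|\frac1N\sum_{n\in A}f_n-f_\infty\bigg|>\eps\bigg)<\infty\,,\qquad\forall~\eps>0\,,
\end{equation}
and $\eps^2$ times this series converges, as $\eps\downarrow0$, to the expected variance of the limit random distribution.

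\subsection{Additional Aspects}

Limit random distributions and the associated exchangeable sequences come from \textsc{Dacunha-Castelle} \cite{DC} and \textsc{Aldous} \cite{A}. The idea of setting aside a few initial terms and treating the others as nearly exchangeable is that of \cite{BP}, and is central to \cite{BKS}; for invariance under permutations see also \cite{BeT}. We use \textsc{Ramsey}'s theorem in the manner of \textsc{Brunel \& Sucheston} \cite{BS}. The blockwise construction of a bad subsequence in section \ref{s:nec} has a precursor in \cite[\S\,6]{BKS}.

What we add is the condition (U) below. It measures the cost of exchanging one term for another, and this turns out to be the only obstruction to transferring a rate from the exchangeable sequence. With it we need neither martingales nor strong approximation, and no regularity of $w_N$ or $b_N$.

The I.I.D.\ estimates of the Appendix are of classical type. For $p\ge2$, two-sided bounds go back to \textsc{Chow \& Lai} \cite{CL1,CL2} and \textsc{Pruss} \cite{Pr}, and the asymptotics to \textsc{Heyde} \cite{H} and \textsc{Chen} \cite{Chen}. We prove the forms we need, because their uniformity in the distribution is essential here.

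\section{A Hereditary Law of Large Numbers with Rates}\label{s:res}

Throughout, $f_1,f_2,\cdots$ are real-valued, measurable functions on a probability space $(\Omega,\mathcal F,\P)$. Subsequences are indexed by infinite sets $I,J\subseteq\N$. We write $I^{(N)}$ for the set of $N$-tuples $k=(k_1,\cdots,k_N)$ of \emph{distinct} elements of $I$, in any order.

\begin{definition}{\it Gauges.}
A \emph{gauge} is a map $\Gamma$ from nonnegative sequences $u=(u_N)_{N\in\N}$ to $[0,\infty]$ which is monotone, subadditive, positively homogeneous, finite on finitely supported sequences, and satisfies $\Gamma(u)=\lim_{L\to\infty}\Gamma(u\Ind_{[1,L]})$. We put $\Gamma_M(u):=\Gamma(u\Ind_{[M,\infty)})$, and call $u$ \emph{negligible} if $\Gamma_M(u)\to0$ as $M\to\infty$. To exclude trivialities, we require that the constant sequence $1$ not be negligible.
\end{definition}

The main example is $\Gamma(u)=\sum_Nw_Nu_N$ with $w_N\ge0$ and $\sum_Nw_N=\infty$, where negligibility is convergence of the series. Another is $\Gamma(u)=\sup_Nw_Nu_N$ with $w_N\ge1$, where it means $u_N=o(1/w_N)$. Sums, multiples and minorants of negligible sequences are negligible. Also, $\Gamma(u)\le\sum_j\Gamma(u\Ind_{B_j})$ for every partition of $\N$ into finite blocks $B_j$. Inside $\Gamma$ or $\Gamma_M$, the running index is always $N$.

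We fix a gauge $\Gamma$, numbers $b_N>0$, and real-valued, measurable functions $a_N$.

\begin{definition}{\it The Hereditary Law.}
We say that the \emph{hereditary law} holds along $I$ if, for all $k_1<k_2<\cdots$ in $I$ and all $\eps>0$, the sequence $\P\big(|\sum_{n\le N}f_{k_n}-a_N|>\eps b_N\big)$ is negligible. We say that the \emph{uniform law} holds along $I$ if
\begin{equation}\label{unif}
\sup_{k\in I^{(N)}}\P\bigg(\bigg|\sum_{n=1}^Nf_{k_n}-a_N\bigg|>\eps b_N\bigg)\quad\text{is negligible},\qquad\forall~\eps>0\,.
\end{equation}
\end{definition}

The uniform law covers all subsequences and all their permutations with a single bound.

The sequence $(f_n)_{n\in I}$ is called \emph{determining} if there is a random probability measure $\bmu$ on $\R$ such that
\begin{equation}\label{stable}
\lim_{n\to\infty,\ n\in I}\E\big(\xi\,\varphi(f_n)\big)=\E\Big(\xi\int\varphi\ud\bmu\Big)
\end{equation}
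for all $\xi\in\Ll^\infty$ and all bounded, continuous $\varphi$. Every sequence bounded in probability has a determining subsequence (\cite{AE}; \cite[Theorem 2.2]{BR}). We extend $\P$ to $\Omega\times\R^\N$ as $\P(\mathrm d\omega)\,\bmu(\omega)^{\otimes\N}(\mathrm dx)$. The coordinates $g_1,g_2,\cdots$ on $\R^\N$ form the \emph{limit exchangeable sequence}: given $\omega$, they are I.I.D.\ with distribution $\bmu(\omega)$.

With the notation
\begin{equation}\label{Theta}
\Theta(M,\delta):=\sup_{m,n\in I}\Gamma_M\Big(\P\big(|f_m-f_n|>\delta b_N\big)\Big),
\end{equation}
our two conditions are the following.
\begin{itemize}
\item[{\bf (U)}] $\lim_{M\to\infty}\Theta(M,\delta)=0$ for every $\delta>0$.
\item[{\bf (E)}] $\P\big(|g_1+\cdots+g_N-a_N|>\eps b_N\big)$ is negligible for every $\eps>0$.
\end{itemize}

\begin{theorem}[\textsc{Hereditary LLN with Arbitrary Rates}]\label{main}
\leavevmode

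\noindent{\bf (i)} Suppose that $(f_n)_{n\in I}$ is determining and satisfies {\rm(U)} and {\rm(E)}. Then the uniform law holds along some infinite $J\subseteq I$. If $a_N=Nf_\infty$ for a real-valued, measurable $f_\infty$, then $J$ can be chosen so that even
\begin{equation}\label{max}
\sup_{k\in J^{(N)}}\P\bigg(\max_{i\le N}\bigg|\sum_{n=1}^i\big(f_{k_n}-f_\infty\big)\bigg|>\eps b_N\bigg)\quad\text{is negligible},\qquad\forall~\eps>0\,.
\end{equation}

\noindent{\bf (ii)} Conversely, suppose that the hereditary law holds along $I$. Then $(f_n)_{n\in I}$ satisfies {\rm(U)} and is bounded in probability, and each of its determining subsequences satisfies {\rm(E)}.
\end{theorem}

Thus a subsequence with the hereditary law exists if and only if one with the uniform law does, and if and only if some determining subsequence satisfies (U) and (E).

The stepping stone to this result is not confined to sums. By an \emph{$N$-statistic} we mean a function $H:\Omega\times\R^N\to\R$ which is measurable in $\omega$ and satisfies $|H(\omega,x)-H(\omega,y)|\le\sum_{n\le N}|x_n-y_n|$. We abbreviate $H(f_k):=H(\cdot\,,f_{k_1},\cdots,f_{k_N})$ and $H(g):=H(\cdot\,,g_1,\cdots,g_N)$.

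\begin{proposition}\label{comp}
Let $(f_n)_{n\in I}$ be determining and satisfy {\rm(U)}, and let $H_N$ be an $N$-statistic for each $N\in\N$. There exist an infinite $J\subseteq I$ and negligible sequences $\rho(\delta)$, $\delta>0$, such that
\begin{equation}\label{sandwich}
\P\big(H_N(g)>t+\delta b_N\big)-\rho_N(\delta)\le\P\big(H_N(f_k)>t\big)\le\P\big(H_N(g)>t-\delta b_N\big)+\rho_N(\delta)
\end{equation}
for all $N\in\N$, $k\in J^{(N)}$, $t\in\R$ and $\delta>0$. Moreover, if $j_\delta$ is the least positive integer $j$ with $2^{-j}\le\delta/2$, then
\begin{equation}\label{quant}
\Gamma\big(\rho(\delta)\big)\le2+\Gamma\big(\Ind_{[1,j_\delta]}\big)+j_\delta^2\;\Theta\big(1,\delta/(2j_\delta)\big)\,.
\end{equation}
\end{proposition}

\subsection{The \textsc{Baum-Katz} Scale}\label{s:scale}

Let $0<r<2$ and $p\ge r$, and put
\begin{equation}\label{data}
w_N=N^{(p/r)-2},\qquad b_N=N^{1/r},\qquad\gamma=\frac{2(p-r)}{2-r}\,.
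\end{equation}
Note that $\gamma-p$ has the sign of $p-2$. We say that $f_1,f_2,\cdots$ has the \emph{$BK(p,r)$ property for $f_\infty$} if the hereditary law holds along some $I$, with $\Gamma(u)=\sum_Nw_Nu_N$, these $b_N$, and $a_N=Nf_\infty$. No integrability is assumed of the real-valued, measurable function $f_\infty$.

For a probability measure $\nu$ on $\R$, we write $\eta_s(\nu)=\int|x|^s\ud\nu$, $\ m(\nu)=\int x\ud\nu$, and
\begin{equation}\label{kappa}
\kappa_N(\nu)=N\int\Big(1\wedge\frac{x^2}{b_N^2}\Big)\ud\nu\,,\qquad\lambda_N(\nu)=\frac N{b_N}\int_{|x|\le b_N}x\ud\nu\,.
\end{equation}
For a determining subsequence, $\bnu$ denotes the image of $\bmu$ under $x\mapsto x-f_\infty$. Finally, let $\psi(x)=x^{p-r}$ if $p>r$, and $\psi(x)=\log(1+x)$ if $p=r$.

\begin{theorem}[\textsc{Hereditary Baum-Katz LLN}]\label{HBK}
The sequence $f_1,f_2,\cdots$ has the $BK(p,r)$ property for $f_\infty$ if, and only if, it has a determining subsequence $(f_n)_{n\in I}$ which satisfies {\rm(A)} and {\rm(B)} in case $p\ge2$, and {\rm(A)} and {\rm(C)} in case $p<2$:
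\begin{itemize}
\item[{\bf (A)}] The functions $\psi(|f_n-f_\infty|)$, $n\in I$, are uniformly integrable.
\item[{\bf (B)}] $\E\,\eta_p(\bnu)<\infty$ and $\E\big(\eta_2(\bnu)^{\gamma/2}\big)<\infty$. In addition, $m(\bnu)=0$ a.e.\ if $r\ge1$, while $\E\,|m(\bnu)|^{(p-r)/(1-r)}<\infty$ if $r<1$.
\item[{\bf (C)}] $\sum_Nw_N\,\E\big(1\wedge\kappa_N(\bnu)\big)<\infty$, and $\sum_Nw_N\,\P\big(|\lambda_N(\bnu)|>\eps\big)<\infty$ for every $\eps>0$.
\end{itemize}
The uniform maximal law \eqref{max} then holds along some $J\subseteq I$.
\end{theorem}

\begin{corollary}\label{crit}
Let $q>0$ and $(p,r)\ne(1,1)$. Every $\Ll^q$-bounded sequence, on every probability space, has the $BK(p,r)$ property for some $f_\infty$ if, and only if, $q\ge\max(p,\gamma)$. For $(p,r)=(1,1)$ the corresponding condition is $q>1$.
\end{corollary}

For $p<2$, the sufficiency of $q=p$ is essentially the statement of \cite{St}; the corollary shows that the endpoint $p=r=1$ must be excluded from it. For $p\ge2$, the exponent $\gamma$ is known to be critical for martingale differences (\textsc{Miao, Yang \& Stoica} \cite{MYS}; \textsc{Balka \& T\'om\'acs} \cite{BT}). In that setting, where no subsequence is extracted, boundedness in $\Ll^\gamma$ is \emph{not} sufficient.

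\begin{theorem}[\textsc{Hereditary Heyde Asymptotics}]\label{heyde}
Let $p\ge2$, and let $(f_n)_{n\in I}$ be determining and satisfy {\rm(A)} and {\rm(B)} with $m(\bnu)=0$ a.e. There is an infinite $J\subseteq I$ such that, with $Z$ standard normal,
$$
\lim_{\eps\downarrow0}\ \eps^\gamma\sum_{N\in\N}w_N\sup_{k\in J^{(N)}}\P\bigg(\bigg|\sum_{n=1}^Nf_{k_n}-Nf_\infty\bigg|>\eps b_N\bigg)=\frac r{p-r}\;\E|Z|^\gamma\cdot\E\big(\eta_2(\bnu)^{\gamma/2}\big)\,.
$$
The same holds with the infimum in place of the supremum, and hence along every subsequence of $(f_n)_{n\in J}$ and every permutation of one.
\end{theorem}

\subsection{The \textsc{Hsu-Robbins-Erd\H{o}s} Case}

For $p=2$, $r=1$ we have $\gamma=2$. The criterion of Theorem \ref{HBK} then reads: the $f_n-f_\infty$ are uniformly integrable, $f_\infty$ is the mean of $\bmu$, and the variance of $\bmu$ is integrable. This contains Theorem 2.2 of \cite{BKS}, as we now check.

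Under \eqref{egorov}, all but finitely many $f_n$ form a uniformly integrable family. Along a determining subsequence we have, for each $K$,
$$
\E\int(x^2\wedge K^2)\ud\bmu=\lim_n\E(f_n^2\wedge K^2)\le\sup_n\E(f_n^2\Ind_{A_n})\,.
$$
So the criterion holds with $f_\infty=\int x\ud\bmu\in\Ll^2$, and Theorems \ref{HBK} and \ref{heyde} give \eqref{unifHRE} and its asymptotics.

Conversely, suppose the criterion holds with $f_\infty\in\Ll^2$. Then the $f_n$, $n\in I$, are uniformly integrable and $\E\int x^2\ud\bmu<\infty$. Let $K_n\uparrow\infty$ so slowly that $\E(f_n^2\wedge K_n^2)\le1+\E\int x^2\ud\bmu$. Then \eqref{egorov} holds with $A_n=\{|f_n|\le K_n\}$. This direction makes no hypothesis about permutations.

\subsection{Ramifications}

$\bullet$ {\it Last exit times.} Let $p>r$, and let $L_\eps$ be the supremum of those $i$ with $|\sum_{n\le i}(f_{k_n}-f_\infty)|>\eps i^{1/r}$, where $\sup\emptyset=0$. For such an $i$, the event in \eqref{max} occurs, with $2^{-1/r}\eps$ in place of $\eps$, at every $N\in[i,2i]$. The weights of these $N$ add up to at least a constant times $i^{(p/r)-1}$. Hence \eqref{max} bounds $\E\big(L_\eps^{(p/r)-1}\big)$ uniformly over all sequences of distinct $k_n\in J$.

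\smallskip\noindent
$\bullet$ {\it Weak laws.} For $\Gamma(u)=\sup_Nu_N$ and $b_N\to\infty$, condition (U) is boundedness in probability. For $b_N=N$, Theorem \ref{main} then gives a uniform version of the reduction of the hereditary weak law to the exchangeable one, which was obtained in \cite{BKS2}.

\smallskip\noindent
$\bullet$ {\it Fast rates.} If the $f_n$ are uniformly bounded and $b_N\to\infty$, then (U) holds for every gauge. The error in \eqref{sandwich} can then be made to decay faster than any prescribed positive sequence, so the comparison remains informative for large deviations.

\section{The Proof of Proposition \ref{comp}}\label{s:comp}

We deal first with a single value of $N$.

\begin{lemma}\label{ramsey}
Let $(f_n)_{n\in I}$ be determining, $H$ an $N$-statistic, and $\alpha>0$. Every infinite subset of $I$ contains an infinite set $I'$ such that, for all $k\in I'^{(N)}$ and $t\in\R$,
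\begin{equation}\label{levy}
\P\big(H(g)>t+\alpha\big)-\alpha\le\P\big(H(f_k)>t\big)\le\P\big(H(g)>t-\alpha\big)+\alpha\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi:\Omega\times\R^N\to\R$ be bounded, measurable in $\omega$, and Lipschitz in $x$ with a constant $\Lambda$ independent of $\omega$. We claim that, with indices running through $I$,
\begin{equation}\label{iter}
\lim_{k_1\to\infty}\cdots\lim_{k_N\to\infty}\E\,\phi(\cdot\,,f_{k_1},\cdots,f_{k_N})=\E\,\phi(\cdot\,,g_1,\cdots,g_N)\,.
\end{equation}
For $N=1$, interpolate $\phi(\omega,\cdot)$ linearly on a grid of mesh $h$ in $[-K,K]$, and extend by constants. The result is a finite sum of products $\xi(\omega)\varphi(x)$, to which \eqref{stable} applies. It differs from $\phi$ by at most $\Lambda h+2\|\phi\|_\infty\Ind_{\{|x|>K\}}$. Since $(f_n)_{n\in I}$ is bounded in probability, \eqref{iter} follows on letting $h\to0$ and $K\to\infty$.

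For general $N$, apply this to the last variable, with $k_1,\cdots,k_{N-1}$ fixed. This replaces $\phi$ by $\int\phi(\omega,x_1,\cdots,x_{N-1},x)\,\bmu(\omega,\mathrm dx)$, a function of the same kind in $N-1$ variables. Induction gives \eqref{iter}.

The weak topology on distributions on $\R$ is generated by the integrals of bounded Lipschitz functions, and is metrized by the \textsc{L\'evy} distance. So there are bounded Lipschitz functions $\chi_1,\cdots,\chi_d$ and a number $\beta>0$ such that \eqref{levy} holds for all $t$ whenever
$$
\Delta(k):=\sum_{i=1}^d\big|\E\chi_i\big(H(f_k)\big)-\E\chi_i\big(H(g)\big)\big|<\beta\,.
$$
Call a set $\{k_1<\cdots<k_N\}\subset I$ \emph{good} if $\sum_\pi\Delta(k_{\pi(1)},\cdots,k_{\pi(N)})<\beta$, where $\pi$ runs over all permutations. By \eqref{iter}, and because the $g_n$ are I.I.D.\ given $\omega$, the iterated limit of this sum is zero. Hence every infinite subset of $I$ contains a good set.

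By \textsc{Ramsey}'s theorem, the given infinite set has an infinite subset $I'$ whose $N$-element subsets are either all good or all not good. The second alternative has just been excluded.
\end{proof}

We turn to the proposition. The plan is to replace the few early terms of a tuple by spare terms taken from far out in the sequence.

\smallskip\noindent
$\bullet$ {\it Accuracies and blocks.} Put $\beta_N:=2^{-N}/\big(1+\Gamma(\Ind_{\{N\}})\big)$. The sequence $(\beta_N)$ is negligible, and its gauge is at most $1$. Let $\alpha_N:=\min(\beta_N,2^{-N}b_N)$. Using (U), choose integers $1=M_0<M_1<\cdots$ with
\begin{equation}\label{Mj}
\Theta\big(M_j,2^{-j}/j\big)\le2^{-j}/j\,,\qquad j\ge1\,,
\end{equation}
and let $B_j:=\{N:M_j\le N<M_{j+1}\}$ for $j\ge0$.

\smallskip\noindent
$\bullet$ {\it The subsequence.} We construct infinite sets $I\supseteq I_0\supseteq I_1\supseteq\cdots$ recursively. At stage $j\ge0$, we discard from the current set all integers up to the largest one selected so far. Finitely many applications of Lemma \ref{ramsey} then give an infinite subset $I_j$ on which \eqref{levy} holds, with $H=H_N$ and $\alpha=\alpha_N$, for every $N\in B_j$. From $I_j$ we select $j+1$ distinct integers
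$$
\ell_{j+1}\qquad\text{and}\qquad s_{j,1},\cdots,s_{j,j}\,.
$$
Let $J:=\{\ell_1<\ell_2<\cdots\}$. By construction, $\ell_i\in I_j$ for all $i>j$, and the spare indices $s_{j,i}$ lie in $I_j\setminus J$.

\smallskip\noindent
$\bullet$ {\it The exchange.} Let $N\in B_j$ and $k\in J^{(N)}$. Whenever some $\ell_i$ with $i\le j$ occurs in $k$, replace it by $s_{j,i}$. The resulting tuple $k'$ belongs to $I_j^{(N)}$, and
$$
\big|H_N(f_k)-H_N(f_{k'})\big|\le R_j:=\sum_{i=1}^j\big|f_{\ell_i}-f_{s_{j,i}}\big|\qquad(R_0:=0).
$$
The essential point is that $R_j$ does not depend on $k$. Define
$$
\rho_N(\delta):=\beta_N+\Ind_{\{N\le j_\delta\}}+\P\big(R_j>\delta b_N/2\big)\,,\qquad N\in B_j\,.
$$
For $N\le j_\delta$, the inequalities \eqref{sandwich} are trivial. For $N>j_\delta$ we have $\alpha_N\le\delta b_N/2$, so \eqref{levy} applied to $k'$ gives
$$
\P\big(H_N(f_k)>t\big)\le\P\Big(H_N(f_{k'})>t-\frac{\delta b_N}2\Big)+\P\Big(R_j>\frac{\delta b_N}2\Big)\le\P\big(H_N(g)>t-\delta b_N\big)+\rho_N(\delta)\,.
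$$
The lower bound in \eqref{sandwich} follows in the same way.

\smallskip\noindent
$\bullet$ {\it The size of the error.} If $R_j>\delta b_N/2$, then one of its $j$ summands exceeds $\delta b_N/(2j)$. Therefore
$$
\Gamma\Big(\Ind_{B_j}(N)\,\P\big(R_j>\delta b_N/2\big)\Big)\le j\,\Theta\big(M_j,\delta/(2j)\big)\,,\qquad j\ge1\,.
$$
The function $\Theta$ is nonincreasing in both variables. For $j\ge j_\delta$, the right-hand side is thus at most $2^{-j}$, by \eqref{Mj}. For $j<j_\delta$, it is at most $j_\delta\,\Theta\big(1,\delta/(2j_\delta)\big)$. Summing over the blocks shows that $\rho(\delta)$ is negligible, and gives \eqref{quant}. \qed

\section{The Proof of Theorem \ref{main}\,(i)}\label{s:suff}

Apply Proposition \ref{comp} to $H_N(\omega,x)=|x_1+\cdots+x_N-a_N(\omega)|$, with $t=\eps b_N$ and $\delta=\eps/2$. The supremum in \eqref{unif}, taken over $J^{(N)}$, is at most
$$
\P\big(|g_1+\cdots+g_N-a_N|>\eps b_N/2\big)+\rho_N(\eps/2)\,,
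$$
which is negligible by (E).

For the maximal statement we use an inequality of \textsc{Montgomery-Smith} \cite{MS}. The partial sums $T_N$ of any I.I.D.\ sequence satisfy
\begin{equation}\label{ms}
\P\Big(\max_{i\le N}|T_i|>t\Big)\le9\,\P\big(|T_N|>t/30\big)\,,\qquad t>0\,.
\end{equation}
Let $H_N(\omega,x)=\max_{i\le N}|x_1+\cdots+x_i-if_\infty(\omega)|$, which is an $N$-statistic. Applying \eqref{ms} to the $g_n-f_\infty$ for fixed $\omega$, and integrating, we see from (E) that $\P(H_N(g)>\eps b_N)$ is negligible for every $\eps>0$. Proposition \ref{comp} now yields \eqref{max}. \qed

\section{The Proof of Theorem \ref{main}\,(ii)}\label{s:nec}

Call a function $h$ \emph{small} if $\P(|h|>\eps b_N)$ is negligible for every $\eps>0$. The small functions form a vector space. For two increasing sequences $k,k'$ in $I$, put $D_N:=\sum_{n\le N}(f_{k_n}-f_{k'_n})$. The centerings cancel in this difference, so the hereditary law implies that
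\begin{equation}\label{D}
\P\big(|D_N|>\eps b_N\big)\quad\text{is negligible},\qquad\forall~\eps>0\,.
\end{equation}

\noindent{\bf Step 1:} {\it Each difference $f_m-f_n$ with $m,n\in I$ is small.} Take $k_1=m$, $k'_1=n$, and $k_i=k'_i$ for $i\ge2$ in \eqref{D}.

\smallskip\noindent{\bf Step 2:} {\it Condition {\rm(U)} holds.} Suppose not. Then there are $c,\delta>0$ with $\Theta(M,4\delta)>4c$ for all $M$. We claim that, for all $K$ and $M$, there exist $n,n'\in I$, both larger than $K$, with
\begin{equation}\label{pair}
\Gamma_M\Big(\P\big(|f_n-f_{n'}|>2\delta b_N\big)\Big)>2c\,.
\end{equation}
To see this, fix $n'>K$ in $I$. By Step 1 there is an $M'\ge M$ such that
$$
\Gamma_{M'}\Big(\P\big(|f_i-f_{n'}|>2\delta b_N\big)\Big)\le2c
$$
for each of the finitely many $i\in I$ with $i\le K$. If this held for all $i\in I$, the triangle inequality would give $\Theta(M',4\delta)\le4c$. So it fails for some $i=n>K$, and \eqref{pair} follows because $\Gamma_M\ge\Gamma_{M'}$.

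We now build two sequences $k,k'$ which violate \eqref{D}. Suppose that their first $L\ge0$ entries have been chosen, and that all these entries are at most $K$. The function $D_L$ is small by Step 1, so there is an $M>L$ with
$$
\Gamma_M\Big(\P\big(|D_L|>\delta b_N\big)\Big)\le c\,.
$$
Choose $n,n'>K$ as in \eqref{pair}. Then choose $L'\ge M$ so large that \eqref{pair} remains true when the sequence inside $\Gamma_M$ is set to zero for $N>L'$.

Put $k_{L+1}=n$ and $k'_{L+1}=n'$. Fill the positions $L+2,\cdots,L'$ of both sequences with the same increasing string of elements of $I$ larger than $n$ and $n'$. For $M\le N\le L'$ we have $f_n-f_{n'}=D_N-D_L$. Hence, however the sequences are continued,
$$
\Gamma_M\Big(\P\big(|D_N|>\delta b_N\big)\Big)>2c-c=c\,.
$$
Repeating the construction with $L'$ in place of $L$, we obtain this inequality for arbitrarily large $M$. This contradicts \eqref{D}.

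\smallskip\noindent{\bf Step 3:} {\it The sequence $(f_n)_{n\in I}$ is bounded in probability.} Suppose not, and fix $m\in I$. There is then a $c>0$ such that, for every $K$, some $n\in I$ has $\P(|f_n-f_m|>K)\ge c$. Taking $K=\max_{N\le L}b_N$ gives $\Theta(M,1)\ge c\,\Gamma(\Ind_{[M,L]})$ for all $M\le L$. Letting $L\to\infty$, we get $\Theta(M,1)\ge c\,\Gamma_M(1)$. By Step 2 the constant sequence $1$ would be negligible, which is excluded.

\smallskip\noindent{\bf Step 4:} {\it Condition {\rm(E)} holds.} Every determining subsequence inherits (U). Apply Proposition \ref{comp} to it, with $H_N=|x_1+\cdots+x_N-a_N|$, and let $\ell_1<\ell_2<\cdots$ enumerate the resulting set $J$. The first inequality in \eqref{sandwich} gives
$$
\P\big(|g_1+\cdots+g_N-a_N|>2\eps b_N\big)\le\P\big(|f_{\ell_1}+\cdots+f_{\ell_N}-a_N|>\eps b_N\big)+\rho_N(\eps)\,,
$$
and the right-hand side is negligible. \qed

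\section{The Proofs for the \textsc{Baum-Katz} Scale}\label{s:bk}

From now on the data are those of \eqref{data}. The letters $c,C$ denote positive, finite constants that depend only on $p$ and $r$, unless stated otherwise. We put $T_N=\sum_{n\le N}(g_n-f_\infty)$. For fixed $\omega$ this is an I.I.D.\ sum with step distribution $\bnu(\omega)$, so the lemmas of the Appendix apply to it.

\subsection{Proof of Theorem \ref{HBK}}

$\bullet$ {\it Condition {\rm(A)}.} Let $\Phi(x):=\sum_{N<x^r}w_N$ and $c_M:=\sum_{N<M}w_N$, so that $c_M\uparrow\infty$. For every measurable $h$,
\begin{equation}\label{Phi}
\Gamma_M\Big(\P\big(|h|>\delta b_N\big)\Big)=\E\Big(\Phi\big(|h|/\delta\big)-c_M\Big)^+.
\end{equation}
For fixed $\delta>0$, the ratio $\Phi(x/\delta)/\psi(x)$ has a positive, finite limit as $x\to\infty$. Consequently (A) is equivalent to
\begin{equation}\label{Uprime}
\lim_{M\to\infty}\ \sup_{n\in I}\ \Gamma_M\Big(\P\big(|f_n-f_\infty|>\delta b_N\big)\Big)=0\,,\qquad\forall~\delta>0\,.
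\end{equation}
By the triangle inequality, \eqref{Uprime} implies (U).

Conversely, suppose the $BK(p,r)$ property holds. By both parts of Theorem \ref{main}, there is a determining subsequence satisfying (U), (E) and \eqref{max}. The term $i=1$ in \eqref{max} shows that $f_\ell-f_\infty$ is small for each index $\ell$ of this subsequence. Together with (U), this gives \eqref{Uprime} along it.

In view of Theorem \ref{main}, it remains to show that (E) is equivalent to (B) when $p\ge2$, and to (C) when $p<2$. With $d_N$ as in \eqref{dN} below, we note first that (E) and \eqref{low} imply
\begin{equation}\label{dsum}
\E\sum_{N\in\N}w_N\,d_N(\bnu)<\infty\,.
\end{equation}

\noindent$\bullet$ {\it The case $p\ge2$.} By \eqref{dsum} and Lemma \ref{big}\,(i), condition (E) implies the first two requirements of (B). Assume these two requirements. Lemma \ref{big}\,(ii), applied to $\bnu$ centered at its mean, gives
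$$
\sum_Nw_N\,\P\big(|T_N-N\,m(\bnu)|>\eps b_N\big)<\infty\,,\qquad\forall~\eps>0\,.
$$
So (E) holds if and only if $\sum_Nw_N\,\P\big(|m(\bnu)|>\eps N^{(1/r)-1}\big)<\infty$ for all $\eps>0$. For $r\ge1$ this means $m(\bnu)=0$ a.e., because $\sum_Nw_N=\infty$. For $r<1$ it means $\E|m(\bnu)|^{(p-r)/(1-r)}<\infty$, because the sum of $w_N$ over $N^{(1/r)-1}<y$ is of order $y^{(p-r)/(1-r)}$ as $y\to\infty$.

\smallskip\noindent$\bullet$ {\it The case $p<2$.} By \eqref{dsum} and Lemma \ref{little}, condition (E) implies the first requirement of (C). Under that requirement, \eqref{up} gives
$$
\sum_Nw_N\,\P\big(|T_N/b_N-\lambda_N(\bnu)|>\eps\big)<\infty\,,\qquad\forall~\eps>0\,.
$$
So (E) is then equivalent to the second requirement of (C). \qed

\subsection{Proof of Corollary \ref{crit}}

$\bullet$ {\it Sufficiency.} Let $(p,r)\ne(1,1)$; we may take $q=\max(p,\gamma)$. Pass to a determining subsequence. Truncation in \eqref{stable} gives $\E\,\eta_q(\bmu)\le\sup_n\E|f_n|^q<\infty$. Put $f_\infty=m(\bmu)$ if $p\ge1$, and $f_\infty=0$ otherwise. Then $f_\infty\in\Ll^q$ and $\E\,\eta_q(\bnu)<\infty$. Condition (A) holds because $\psi(x)=o(x^q)$ as $x\to\infty$. If $p\ge2$, then (B) follows from \textsc{Jensen}'s inequality.

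If $p<2$, splitting the sum at $N=|x|^r$ gives $\sum_NNw_N(1\wedge x^2/b_N^2)\le C|x|^p$. Hence $\sum_Nw_N\kappa_N(\bnu)\le C\eta_p(\bnu)$, which yields the first part of (C). For the second part there are three cases.
\begin{itemize}
\item If $p<1$, then $\sum_Nw_N|\lambda_N(\bnu)|\le\int|x|\sum_{N\ge|x|^r}N^{(p-1)/r-1}\ud\bnu\le C\eta_p(\bnu)$.
\item If $p>1$, then $m(\bnu)=0$, so $\sum_Nw_N|\lambda_N(\bnu)|\le\int|x|\sum_{N<|x|^r}N^{(p-1)/r-1}\ud\bnu\le C\eta_p(\bnu)$.
\item If $p=1>r$, then $|\lambda_N(\bnu)|\le N^{1-(1/r)}\eta_1(\bnu)$, so $\sum_Nw_N\Ind_{\{|\lambda_N(\bnu)|>\eps\}}\le C\eta_1(\bnu)/\eps$.
\end{itemize}
Taking expectations gives (C). For $(p,r)=(1,1)$ and $q>1$, the sequence has the $BK(p',1)$ property with $p'=\min(q,3/2)$, and this implies the $BK(1,1)$ property.

\smallskip\noindent$\bullet$ {\it Necessity.} We apply \eqref{D} to two disjoint subsequences, which eliminates $f_\infty$.

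If $q<p$, let the $f_n$ be I.I.D.\ and in $\Ll^q\setminus\Ll^p$. Then $D_N$ is an I.I.D.\ sum whose steps are not in $\Ll^p$, so \eqref{D} contradicts the classical theorem \eqref{bk}.

If $q<\gamma$, let $f_n=\sigma Z_n$, where the $Z_n$ are independent standard normals and $\sigma\ge0$ is independent of them, with $\sigma\in\Ll^q\setminus\Ll^\gamma$. Then $D_N$ is distributed as $\sqrt{2N}\,\sigma Z_1$. The series $\sum_Nw_N\P\big(\sqrt2\,\sigma|Z_1|>N^{(1/r)-(1/2)}\big)$ diverges because $\E\,\sigma^\gamma=\infty$, and this contradicts \eqref{D}.

Finally, let $p=r=q=1$. Take a random integer $Y\ge2$ with $\E\log Y=\infty$. Given $Y$, let the $f_n$ be independent, equal to $Y-1$ with probability $1/Y$ and to $-1$ otherwise. Then $\E|f_n|\le2$, and all subsequences have the same distribution. Their averages tend to zero a.e., so the $BK(1,1)$ property could hold only with $f_\infty=0$. But $\P(f_1+\cdots+f_N=-N\,|\,Y)\ge1/2$ for $N\le Y/2$. Therefore
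$$
\sum_N\frac1N\,\P\big(|f_1+\cdots+f_N|>N/2\big)\ge\frac12\,\E\sum_{N\le Y/2}\frac1N=\infty\,.\qquad\qed
$$

\subsection{Proof of Theorem \ref{heyde}}

Let $G(\eps):=\sum_Nw_N\P(|T_N|>\eps b_N)$, and let $V$ be the limit claimed in the theorem. Since $\gamma\ge p$, Lemma \ref{big}\,(ii) and dominated convergence give $\eps^\gamma G(\eps)\to V$ as $\eps\downarrow0$.

Apply Proposition \ref{comp} to $H_N=|x_1+\cdots+x_N-Nf_\infty|$. We have $\Phi(x)\le Cx^{p-r}$, so \eqref{Phi} and (A) give $\Theta(1,\delta)=O(\delta^{-(p-r)})$. Also $j_\delta=O(\log(1/\delta))$ as $\delta\downarrow0$, and $\gamma>p-r$. Thus \eqref{quant} yields $\Gamma(\rho(\delta))=o(\delta^{-\gamma})$.

Fix $\theta\in(0,1)$. By \eqref{sandwich}, both series in the theorem lie between
$$
G\big((1+\theta)\eps\big)-\Gamma\big(\rho(\theta\eps)\big)\qquad\text{and}\qquad G\big((1-\theta)\eps\big)+\Gamma\big(\rho(\theta\eps)\big)\,.
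$$
Multiplied by $\eps^\gamma$, these bounds tend to $(1+\theta)^{-\gamma}V$ and $(1-\theta)^{-\gamma}V$, respectively. It remains to let $\theta\downarrow0$. \qed

\section{Appendix: Estimates Uniform in the Distribution}

Let $X_1,X_2,\cdots$ be I.I.D.\ with a non-random distribution $\nu$, and $T_N=X_1+\cdots+X_N$. We keep \eqref{data} and \eqref{kappa}, suppress the argument $\nu$, and put
\begin{equation}\label{dN}
\tau_N:=N\,\nu\big(|x|>b_N\big)\le\kappa_N\,,\qquad d_N:=(1\wedge\tau_N)+\Ind_{\{\kappa_N>1\}}\,.
\end{equation}

\begin{lemma}
For all $N\in\N$ and $\eps>0$,
\begin{gather}
d_N\le C\;\P\big(|T_N|>b_N/60\big)\,,\label{low}\\
\P\big(|T_N/b_N-\lambda_N|>\eps\big)\le\big(1+\eps^{-2}\big)\,(1\wedge\kappa_N)\,.\label{up}
\end{gather}
\end{lemma}

\begin{proof}
Let $U:=\sum_{n\le N}Y_n$, where $Y_n:=X_n\Ind_{\{|X_n|\le b_N\}}/b_N$. Then
$$
\P(U\ne T_N/b_N)\le\tau_N\,,\qquad\E\,U=\lambda_N\,,\qquad N\,\E\,Y_1^2=\kappa_N-\tau_N\,.
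$$
So \eqref{up} follows from \textsc{Chebyshev}'s inequality.

Since $\max_{n\le N}|X_n|\le2\max_{n\le N}|T_n|$, the inequality \eqref{ms} gives
\begin{equation}\label{tau}
1\wedge\tau_N\le2\big(1-e^{-\tau_N}\big)\le2\,\P\Big(\max_{n\le N}|X_n|>b_N\Big)\le18\,\P\big(|T_N|>b_N/60\big)\,.
\end{equation}
This proves \eqref{low}, except when $\kappa_N>1$ and $\tau_N\le1/648$. In that case $v:=\E\,U^2\ge N\,\E\,Y_1^2\ge1/2$. The centered summands of $U$ are bounded by $2$, so
$$
\E(U-\lambda_N)^4\le4v+3v^2\le11v^2.
$$
As $|\lambda_N|\le\sqrt v$, we get $\E\,U^4\le81v^2$. The \textsc{Paley-Zygmund} inequality gives $\P(U^2>v/2)\ge1/324$. Therefore $\P(|T_N|>b_N/2)\ge1/324-\tau_N\ge1/648$, and \eqref{low} holds here too.
\end{proof}

\begin{lemma}\label{little}
If $p<2$, then $\sum_Nw_N(1\wedge\kappa_N)\le C\big(1+\sum_Nw_Nd_N\big)$.
\end{lemma}

\begin{proof}
Let $u_N:=1\wedge\kappa_N$ and $\theta:=2^{1-(2/r)}$. For $n\in\{2N,2N+1\}$, splitting the integral in $\kappa_n$ at $|x|=b_N$ gives
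$$
\kappa_n\le(n/N)^{1-(2/r)}\kappa_N+(n/N)\tau_N\le\theta\kappa_N+3\tau_N\,.
$$
Considering the cases $\kappa_N\le1$ and $\kappa_N>1$ separately, we obtain $u_n\le\theta u_N+3d_N$.

Now $\theta(w_{2N}+w_{2N+1})/w_N\to2^{(p-2)/r}<1$. So this ratio is at most some $\theta'<1$ for all $N\ge N_0$, where $\theta'$ and $N_0$ depend only on $p,r$. The partial sums $W_L:=\sum_{N\le L}w_Nu_N$ therefore satisfy
$$
W_L\le W_{2L+1}\le C+\theta'W_L+C\sum_Nw_Nd_N\,,
$$
and the claim follows.
\end{proof}

\begin{lemma}\label{big}
Let $p\ge2$.

\noindent{\bf (i)} We have $\eta_p+\eta_2^{\gamma/2}\le C\big(1+\sum_Nw_Nd_N\big)$.

\noindent{\bf (ii)} If $\eta_p<\infty$ and $m=0$, then $G_\nu(\eps):=\sum_Nw_N\P(|T_N|>\eps b_N)$ satisfies
$$
G_\nu(\eps)\le C\big(\eps^{-p}\eta_p+\eps^{-\gamma}\eta_2^{\gamma/2}\big)\quad\forall~\eps>0\,,\qquad\lim_{\eps\downarrow0}\eps^\gamma G_\nu(\eps)=\frac r{p-r}\,\E|Z|^\gamma\,\eta_2^{\gamma/2}\,.
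$$
\end{lemma}

\begin{proof}
(i) We may assume $B:=\sum_Nw_Nd_N<\infty$. The ratio $\kappa_N/N$ is nonincreasing. So if $\kappa_n>2$, then $\kappa_N>1$ for all $N\in[n/2,n]$, and hence $B\ge c\,n^{(p/r)-1}$, where we take $c\le1$.

Let $L$ be the least integer with $c\,L^{(p/r)-1}>1+B$. Then $\tau_N\le\kappa_N\le2$, and so $\tau_N\le2d_N$, for all $N\ge L$. Put $K:=b_{4L}$. The three quantities $K^p/L$, $\ L^{(p/r)-1}$ and $1+B$ agree up to factors that depend only on $p,r$.

For $|x|>K$ we have $|x|^p\le C\sum_{L\le N<|x|^r}Nw_N$. It follows that
$$
\int_{|x|>K}|x|^p\ud\nu\le C\sum_{N\ge L}w_N\tau_N\le CB\le C\,\frac{K^p}L\,,\qquad\int_{|x|\le K}x^2\ud\nu\le\frac{K^2\kappa_{4L}}{4L}\le\frac{K^2}L\,.
$$
Since $p\ge2$, these two bounds give
$$
\eta_p\le CK^p/L\le C(1+B)\,,\qquad\eta_2\le CK^2/L\le C(1+B)^{2/\gamma}.
$$

(ii) We may assume $\sigma^2:=\eta_2>0$. We use the inequality of \textsc{Fuk \& Nagaev} \cite{FN}, which also follows from \textsc{Bennett}'s inequality after truncation at level $t/s$. For $t,s>0$ it states that
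$$
\P\big(|T_N|>t\big)\le N\,\nu\big(|x|\ge t/s\big)+2e^s\Big(1+\frac{t^2}{sN\sigma^2}\Big)^{-s}.
$$
Fix $s=\gamma$, so that $e_0:=s\big(\frac2r-1\big)-\big(\frac pr-1\big)>0$. Put $n_\eps:=\eps^{-2r/(2-r)}$, so that $n_\eps^{(p/r)-1}=\eps^{-\gamma}$. With $t=\eps b_N$ we obtain
\begin{equation}\label{fn}
\P\big(|T_N|>\eps b_N\big)\le N\,\nu\big(|x|\ge\eps b_N/s\big)+C\min\Big(1,\ \sigma^{2s}\,(N/n_\eps)^{-s((2/r)-1)}\Big)\,.
\end{equation}
Multiply by $w_N$ and sum over $N$. The first terms contribute at most $C\eps^{-p}\eta_p$. The second terms, split at $N=n_\eps\,\sigma^{2r/(2-r)}$, contribute at most $C(\sigma/\eps)^\gamma$. This proves the upper bound.

For the limit, fix $A\ge1$ and note that $\eps b_N=\sqrt N\,(N/n_\eps)^{(1/r)-(1/2)}$. The central limit theorem holds uniformly in the threshold, so a \textsc{Riemann} sum approximation gives
$$
\lim_{\eps\downarrow0}\ \eps^\gamma\sum_{N\le An_\eps}w_N\P\big(|T_N|>\eps b_N\big)=\int_0^At^{(p/r)-2}\,\P\big(\sigma|Z|>t^{(1/r)-(1/2)}\big)\ud t\,.
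$$
As $A\to\infty$, this integral tends to $\frac r{p-r}\,\sigma^\gamma\,\E|Z|^\gamma$. By \eqref{fn}, for $\eps\le1$ the terms with $N>An_\eps$ contribute to $\eps^\gamma G_\nu(\eps)$ at most
$$
C\,\eps^{\gamma-p}\int_{|x|\ge\sqrt{n_\eps}/s}|x|^p\ud\nu+C\sigma^{2s}A^{-e_0}\,.
$$
Since $\gamma\ge p$, this vanishes as first $\eps\downarrow0$ and then $A\to\infty$.
\end{proof}

\end{document}
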